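# Hawking radiation and eikonal quasinormal modes of Einstein-scalar-Gauss-Bonnet black holes: bounds valid for any coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that the dilaton-Gauss-Bonnet term enhances Hawking radiation in four dimensions. We obtain exact inequalities for this effect directly from the field equations. For an arbitrary coupling function, every static, spherically symmetric, asymptotically flat hairy black hole is hotter than the Schwarzschild black hole of the same mass. For the dilaton coupling, and for any other increasing convex one, $8\pi MT_H\ge\exp(73D^2/480M^2)$, where $D$ is the scalar charge and the constant is optimal. The eikonal frequencies of test fields and of axial gravitational waves obey $\Omega_c\le\Omega_{ax}<8\pi T_H/3\sqrt3$. Consequently, the geometric-optics emission rate exceeds its Schwarzschild value by more than the factor $(8\pi MT_H)^2$. A bound on the exact gray-body factors excludes arbitrarily strong suppression of evaporation. Finally, $\Omega_{ax}>\Omega_c$ for every dilatonic black hole, so the null geodesic correspondence fails at every nonzero coupling.

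## I. INTRODUCTION

A scalar field coupled to the Gauss-Bonnet invariant gives a curvature correction to General Relativity that keeps the field equations of second order. The exponential coupling defines the Einstein-dilaton-Gauss-Bonnet (EdGB) theory, whose black holes were constructed numerically in [1]. In higher dimensions the Gauss-Bonnet term can slow down evaporation by orders of magnitude [2], and one would like to know what it does in four.

Konoplya, Zinhailo and Stuchlík [3] studied this question by applying the WKB method to an analytical fit of the EdGB metric. At a fixed horizon radius they found an increase of photon emission of up to 54%, while the quasinormal frequencies changed by several percent. They also argued that gravitational modes should violate the correspondence between eikonal quasinormal modes and null geodesics [4].

The evidence for enhancement is numerical or perturbative, and depends on the model. Evaporation of EdGB black holes was considered in [5, 6]. In [6] the temperature was found to exceed $1/8\pi M$, with mass loss about 10% faster than in the Einstein theory near the minimum mass. A higher temperature was also found at weak coupling [7] and for several scalarized families [8, 9], although a region of lower temperature was reported in [10]. For axial perturbations, the geodesic correspondence was found to hold through second order in the coupling [7]. Analytic bounds on photon spheres, such as [11], rely on energy conditions, which the Gauss-Bonnet term does not respect. To our knowledge, no non-perturbative bound of the following kind has been published.

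Let $f(\phi)$ be the coupling function and $\mathcal V(\phi)$ the scalar potential. We shall prove three statements.

**(A)** *For any smooth $f$ and $\mathcal V=0$, one has $8\pi MT_H\ge1$, with equality only for the Schwarzschild solution. The same holds for any $\mathcal V\ge0$ if $g_{rr}>1$ outside the horizon.*

**(B)** *If $\mathcal V=0$, and $f_\phi>0$, $f_{\phi\phi}\ge0$ along the solution, then*
$$8\pi MT_H\ge\exp\left(\frac{73D^2}{480M^2}\right).$$
*The constant $73/480$ cannot be increased.*

**(C)** *For any smooth $f$ and $\mathcal V=0$, the eikonal frequencies of test fields and axial waves around a hairy black hole obey*
$$\Omega_c\le\Omega_{ax}<\frac{8\pi T_H}{3\sqrt3}.$$
*Under the conditions of (B) the first inequality is also strict.*

The main tool is a function that decreases from the surface gravity at the horizon to $1/4M$ at infinity. It is modelled on the quantity $|\nabla N|/(1-N^2)^2$, with $N$ the lapse, which appears in the vacuum uniqueness proofs of Israel and Robinson [12].

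Sec. II introduces the theory and the radial equations. Secs. III and IV prove (A) and (B). Sec. V treats the eikonal regime and proves (C). Secs. VI and VII apply these results to gray-body factors and emission rates.

## II. THE EINSTEIN-SCALAR-GAUSS-BONNET BLACK HOLE METRIC

We take the Lagrangian
$$\mathcal L=\tfrac12R-\tfrac14\partial_\mu\phi\,\partial^\mu\phi-\mathcal V(\phi)+f(\phi)\left(R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2\right),\tag{1}$$
with smooth $f$ and $\mathcal V\ge0$. The EdGB theory has $\mathcal V=0$ and $f=\alpha'e^\phi/8g^2$. The metric is
$$ds^2=-e^\mu dt^2+e^\nu dr^2+r^2d\sigma^2,\tag{2}$$
where $d\sigma^2$ is the metric of the unit sphere.

By a black hole we mean a solution for which $e^\mu$, $e^{-\nu}$ and $\phi$ are smooth on $r\ge r_0$. The two metric functions have simple zeros at $r_0$ and are positive beyond it. At infinity
$$e^\mu,\ e^{-\nu}=1-\frac{2M}r+O(r^{-2}),\qquad\phi=\phi_\infty+\frac Dr+O(r^{-2}),\tag{3}$$
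and these expansions may be differentiated twice. The black hole is hairy if $\phi$ is not constant. Its surface gravity is $\kappa=2\pi T_H$.

Let $\rho$ be the proper distance from the horizon and $N=e^{\mu/2}$. A dot denotes $d/d\rho$. A prime denotes $d/ds$, where $ds=d\rho/r$ from now on. We define
$$y=\dot r>0,\quad w=\frac{r\dot N}N,\quad z=-\frac{8\dot f}r,\quad\varepsilon=1-y^2,\quad S=\frac{r^2\dot\phi^2}4,\quad W=r^2\mathcal V,$$
$$\mathcal H=1+zy,\qquad\mathcal G=1+zw,\qquad\mathcal F=1-8\ddot f.$$
The last three functions are the coefficients of the axial perturbation equation [13]. Two of the field equations, derived in the Appendix, are
$$w(2y\mathcal H-z\varepsilon)=\varepsilon+S-W,\tag{4}$$
$$r\mathcal H\frac{d\varepsilon}{dr}+\mathcal F\varepsilon=S+W.\tag{5}$$

The second derivative of $f$ disappears from the metric equations in the variables
$$\delta=\frac{z\varepsilon}2,\quad a=y-\delta,\quad n=w\mathcal H+\delta,\quad m=1-a^2,\quad U=\frac Nr,\quad q=Un.$$
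With $E\equiv\varepsilon\mathcal H=m+\delta^2$, the Appendix gives
$$2a'=E-S-W,\tag{6}$$
$$q'=-U(E+S),\tag{7}$$
$$\Delta\equiv2an-m=S-W-\delta^2-z^2\varepsilon yw.\tag{8}$$

Near the horizon $N\simeq\kappa\rho$, $w\simeq r_0/\rho$ and $y,z=O(\rho)$, so $a\to0$ and $q\to\kappa$. At infinity
$$z=O(r^{-3}),\qquad m=\frac{2M}r+O(r^{-2}),\qquad q=\frac M{r^2}+O(r^{-3}).\tag{9}$$

We first establish some signs.

*For $\mathcal V=0$ one has $\varepsilon>0$ and $w>0$ everywhere.* Both hold near the horizon. Suppose $\rho_1$ is the first zero of $\varepsilon$. For $\rho<\rho_1$ the right-hand side of (4) is positive, so $w>0$ and $2y\mathcal H-z\varepsilon>0$. Hence $\mathcal H(\rho_1)\ge0$. If $\mathcal H(\rho_1)=0$, then (4) gives $S=0$, so $z=0$ and $\mathcal H=1$, a contradiction. Thus $\mathcal H>0$ near $\rho_1$. There (5) gives $d\varepsilon/dr\ge-C\varepsilon$ for some constant $C$, and $\varepsilon$ cannot reach zero.

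For $\mathcal V\ne0$ we assume $\varepsilon>0$, which is the condition $g_{rr}>1$ in (A). By the last step above, it holds whenever $\mathcal H>0$, a condition required for axial stability.

*If $\varepsilon>0$, then $\mathcal H>0$, $n>0$ and $M>0$.* Since $\mathcal H\to1$ at infinity, a vanishing $\mathcal H$ would have an outermost zero. At that point $z<0$ and $n=\delta<0$. By (7), $q$ would decrease from a negative value, contrary to (9). Therefore $\mathcal H>0$ and $E>0$. Equation (7) now shows that $q$ decreases strictly from $\kappa$ to $0$, so $n>0$. Finally, at large $r$, (5) gives $d\ln(r\varepsilon)/dr\ge-O(r^{-4})$, so $2M=\lim r\varepsilon>0$.

## III. HAWKING TEMPERATURE FOR AN ARBITRARY COUPLING FUNCTION

Let $m_+=m$ for $a\ge0$ and $m_+=1$ for $a\le0$. On the largest interval starting at the horizon on which $a<1$, define the continuously differentiable function
$$K=\frac q{m_+^2}.\tag{10}$$
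For the Schwarzschild metric it is constant and equal to $1/4M$. We claim that in general
$$-n\frac{K'}K\ge S.\tag{11}$$

For $a\le0$, (7) gives $-nK'/K=E+S$, and the claim holds. For $0<a<1$, put $\theta=2an/m>0$. Equations (6) and (7) give
$$-n\frac{K'}K=(1-\theta)E+(1+\theta)S+\theta W.\tag{12}$$
If $\theta\le1$, then (11) follows at once.

Let $\theta>1$. Then $w>0$, because $w\le0$ would imply $n\le\delta<1-a$, and hence $2an<2a(1-a)\le m$. Equation (8) therefore gives $(\theta-1)m+\delta^2\le S$. It follows that
$$(\theta-1)E=(\theta-1)m+(\theta-1)\delta^2\le S+(\theta-1)S=\theta S.$$
Substitution into (12) proves (11) in this case too.

Thus $K\le\kappa$, that is,
$$m_+^2\ge q/\kappa.\tag{13}$$
Since $q>0$, the function $a$ cannot reach $1$ at a finite radius, so $K$ is defined in the whole exterior. By (9), $K\to1/4M$. Integrating (11), we obtain
$$8\pi MT_H=4M\kappa\ge\exp\int_0^\infty\frac{r\dot\phi^2}{4n}\,d\rho\ \ge1.\tag{14}$$
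Equality requires a constant $\phi$. Asymptotic flatness then forces $\mathcal V(\phi)=0$, and the solution is Schwarzschild. This proves (A).

Only the metric equations were used, so the proof also covers several scalar fields with a positive definite kinetic term. It also constrains the colder solutions reported in [10]: either they violate the hypotheses of (A), or their computed temperatures or masses need revision.

## IV. HAWKING TEMPERATURE AND THE DILATON CHARGE

Now let $\mathcal V=0$, $f_\phi>0$ and $f_{\phi\phi}\ge0$. This includes the dilaton and linear couplings. Define
$$Q=-Nr^2\dot\phi,\qquad\gamma=1-\dot N\varepsilon/\kappa.$$
Both vanish at the horizon, and at infinity they tend to $D$ and $1$. The scalar equation reads
$$\dot Q=16\kappa f_\phi\,\dot\gamma.\tag{15}$$

*The function $z$ is positive.* Regularity at the horizon requires [1, 14]
$$\left.\frac{d\phi}{dr}\right|_{r_0}=\frac{r_0}{8f_\phi}\left(-1\pm\sqrt{1-p}\right),\qquad p=\frac{384f_\phi^2}{r_0^4},$$
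where $p$ is the parameter of [3]. Both roots are negative, so $z=8f_\phi Q/Nr^3$ is positive near the horizon. Equation (15) gives
$$\frac d{d\rho}\frac Q{f_\phi}=16\kappa\dot\gamma+\frac{Nr^2\dot\phi^2f_{\phi\phi}}{f_\phi^2},$$
so $Q\ge16\kappa f_\phi\gamma$. At a zero of $z$ we would have $n=w$ and $\dot N\varepsilon=q\varepsilon<\kappa$. This would give $\gamma>0$ and $Q>0$, a contradiction.

Hence $z>0$, so $n>w$, and (13) yields
$$0<1-\gamma\le q\varepsilon/\kappa\le m_+^2\varepsilon<1.\tag{16}$$

*The charge bounds $S$ from below.* Since $\phi$ decreases outwards, $d\chi=-16\kappa\,df_\phi$ is a non-negative measure. Integrating (15) by parts on $(0,\rho)$ and on $(0,\infty)$, we find
$$Q(\rho)-D\gamma(\rho)=\gamma(\rho)\int_\rho^\infty(1-\gamma)\,d\chi+\big(1-\gamma(\rho)\big)\int_0^\rho\gamma\,d\chi\ge0.$$
Moreover, $(Nrn)'=Nrzw\varepsilon>0$ (see the Appendix), so $Nrn\le M$. As $S=Q^2/4N^2r^2$, this gives
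$$S\ge\zeta n^2\gamma^2,\qquad\zeta\equiv\frac{D^2}{4M^2}.\tag{17}$$

*An improved monotonicity formula.* We show that, wherever $a>0$,
$$-\frac{K'}K\ge\zeta(1-m^3)^2\frac{a'}a.\tag{18}$$
Only points with $2a'=E-S>0$ need to be considered. Put $\eta=(1-m^3)/\gamma$. By (12) and (17), it suffices to prove
$$2S+(1-\theta)(E-S)\ge\eta^2S\,\frac{E-S}{2an}.\tag{19}$$
Since $0<a<y$, we have $\varepsilon<m$. Thus (16) gives $\gamma\ge1-m^3$ and $\gamma\ge y^2$. Together with $1-m^3\le3a^2$, this gives
$$\eta\le\min(1,\,3a^2/y^2).$$

If $\theta\ge1$, then (8) gives $S\ge\delta^2$ and $(\theta-1)m\le S$. Hence $E-S\le m\le2an$. The left-hand side of (19) is then at least $S$, and the right-hand side is at most $S$.

If $\theta<1$, the left-hand side is at least $2S$. Equation (4) gives $2yw\mathcal H\ge\varepsilon\mathcal G\ge\varepsilon$, so $n\ge E/2y$. The right-hand side is therefore at most $\eta^2Sy/a$, and it remains to check that $\eta^2\le2a/y$. For $a\ge y/2$ this follows from $\eta\le1$. For $a<y/2$ it follows from $\eta^2\le\eta\le3a^2/y^2<2a/y$. This proves (18).

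By (18) and (11), the function
$$\ln K+\zeta\int_0^{\max(a,0)}\left[1-(1-t^2)^3\right]^2\frac{dt}t$$
is non-increasing in the whole exterior. Comparing its values at the two ends, we obtain
$$\ln(8\pi MT_H)\ge\frac\zeta2\int_0^1\frac{(1-m^3)^2}{1-m}\,dm=\frac{73}{120}\zeta=\frac{73D^2}{480M^2}.\tag{20}$$

To first order in $\zeta$, the weak-coupling metric of [7] has $M=\frac{r_0}2\left(1+\frac{49}{80}\zeta\right)$ and $\kappa=\frac1{2r_0}\left(1-\frac{\zeta}{240}\right)$. Hence $8\pi MT_H=1+\frac{73}{120}\zeta$ to that order, and the constant in (20) is optimal. This proves (B).

## V. QUASINORMAL MODES IN THE EIKONAL REGIME

In this section $\mathcal V=0$. At large $\ell$ the effective potential is $\ell^2U^2$ for test fields and $\ell^2Y$ for axial waves, where [7, 13]
$$Y=U^2\mathcal G/\mathcal H.$$
The peaks of these potentials give $\mathrm{Re}\,\omega\simeq(\ell+\frac12)\Omega$, with
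$$\Omega_c^2=\max U^2,\qquad\Omega_{ax}^2=\max Y.$$
Here $\Omega_c$ is the angular velocity on the photon sphere [4]. Interpreting $\Omega_{ax}$ as a wave frequency requires $\mathcal F,\mathcal G>0$, but the inequalities below do not.

Since $U'=U(w-y)$, on a photon sphere we have $w=y$ and $Y=U^2$. Hence $\Omega_c\le\Omega_{ax}$. We shall prove
$$Y\le\tfrac{16}{27}K^2\tag{21}$$
at all points with $z<0$, and at all points with $z\ge0$, $w\ge y$. This covers every photon sphere. At the remaining points $Y\le U^2\le\Omega_c^2$, so these two cases suffice.

*The case $z\ge0$, $w\ge y$.* Put $\lambda=\sqrt{\mathcal G/\mathcal H}$, so that $1\le\lambda^2\le w/y$ and $\sqrt Y=Km_+^2\lambda/n$. Equation (4) gives $w\ge\varepsilon\lambda^2/2y$. Using $E=\varepsilon+2y\delta$, we find
$$\frac n\lambda\ge\frac{\lambda\varepsilon}{2y}+\left(\lambda+\frac1\lambda\right)\delta\ge\frac\varepsilon{2y}+2\delta.$$
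Therefore
$$\frac n\lambda+2a\ge\frac{1+3y^2}{2y}\ge\sqrt3.$$
Also $n/\lambda\ge w/\lambda\ge y\ge a$. There are three ranges of $a$.

- For $a\le0$, we have $\sqrt Y/K\le1/\sqrt3$.
- For $0\le a\le1/\sqrt3$, we have $\sqrt Y/K\le(1-a^2)^2/(\sqrt3-2a)$. This function increases, since its logarithmic derivative is $2(1-\sqrt3a)^2/[(1-a^2)(\sqrt3-2a)]$.
- For $a\ge1/\sqrt3$, we have $\sqrt Y/K\le(1-a^2)^2/a$, which decreases.

The last two bounds both equal $4/3\sqrt3$ at $a=1/\sqrt3$. This proves (21) in the first case.

*The case $z<0$.* We first show that $\Delta\ge0$. The Appendix gives, with $c=a+n$,
$$\Delta'=-2c\Delta-nz^2\varepsilon yw+2azw(\varepsilon+yw\mathcal H).\tag{22}$$
For $z<0$ we have $a>y>0$, so $\Delta'\le-2c\Delta$.

Suppose that $z<0$ and $\Delta<0$ at some point. Then $\Delta\exp(2\int c\,ds)$ is non-increasing as long as $z<0$. But $z$ cannot return to zero, because at such a point (8) would give $\Delta=S\ge0$. Since $c=1+O(1/r)$, we get $r^2\Delta\le\text{const}<0$ at large $r$. This contradicts (8), which gives $\Delta\ge-O(r^{-8})$.

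Thus $n\ge m/2a$ and $U\le2Kam$. From $z=2\delta/\varepsilon$, $w=\varepsilon(n-\delta)/E$ and $\delta<0$, we find
$$E\mathcal G=m-\delta^2+2\delta n\le m\left(1+\frac\delta a\right)=\frac{my}a.$$
As $E\ge m$, it follows that $\mathcal G/\mathcal H=\varepsilon\mathcal G/E\le\varepsilon y/am$. Hence
$$Y\le4K^2\,a(1-a^2)\,y(1-y^2)\le\tfrac{16}{27}K^2,$$
because $t(1-t^2)\le2/3\sqrt3$ on $[0,1]$. This completes the proof of (21).

For a hairy black hole $K<\kappa$ at every $\rho>0$. Otherwise, by (11), $\phi$ would be constant on an interval adjacent to the horizon. There the metric would be Schwarzschild and $f_\phi=0$. Near such data the field equations can be solved for $\ddot r$, $\ddot N$ and $\ddot\phi$, so uniqueness for ordinary differential equations would make $\phi$ constant everywhere. We conclude that
$$\Omega_c\le\Omega_{ax}<\frac{4\kappa}{3\sqrt3}=\frac{8\pi T_H}{3\sqrt3}.\tag{23}$$

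*Failure of the geodesic correspondence.* Under the conditions of (B) we have $z>0$. Write
$$Y=U^2+\frac z{2\mathcal H}(U^2)',\qquad h=\Omega_c^2-U^2\ge0,$$
and let $s_c$ be the innermost zero of $h$. If $\Omega_{ax}=\Omega_c$, then $h'\ge-(2\mathcal H/z)h\ge-Ch$ on an interval ending at $s_c$. Thus $he^{Cs}$ is non-decreasing there and vanishes at $s_c$. This forces $h=0$ before $s_c$, a contradiction. Hence $\Omega_{ax}>\Omega_c$, which completes the proof of (C).

The size of the violation at weak coupling follows easily. To leading order $f_\phi=DM/4$ and $Q=D(1-8M^3/r^3)$, so at $r=3M$ we have $z_c=38\sqrt3D^2/729M^2$. Near the peak,
$$Y/\Omega_c^2\simeq1-(s-s_c)^2-z_c(s-s_c).$$
The peak is displaced by $-19D^2/243M$ in $r$, in agreement with Eqs. (4.9) and (4.22) of [7]. Its height gives
$$\frac{\Omega_{ax}}{\Omega_c}\simeq1+\frac{z_c^2}8=1+\frac{361}{354294}\frac{D^4}{M^4}.\tag{24}$$
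This is of fourth order in the coupling, which explains why the real frequencies agreed in [7].

## VI. GRAY-BODY FACTORS

The electromagnetic potential is $V_e=\ell(\ell+1)U^2$, and the tortoise coordinate obeys $dr_*=ds/U$. For $a\ge0$ we have $E\ge m$. For $a<0$ we have $\delta>|a|$, so $E>1$. In both cases (13) gives $E\ge m_+\ge\sqrt{q/\kappa}$. Using $q$ as the integration variable, we find from (7)
$$\int V_e\,dr_*=\ell(\ell+1)\int_0^\kappa\frac{dq}{E+S}\le2\kappa\,\ell(\ell+1).\tag{25}$$
The Schwarzschild solution gives equality. At a given temperature it therefore has the barrier of largest area and, for $\mathcal V=0$, of greatest height.

The exact transmission probability through a potential $V$ satisfies $\Gamma\ge\mathrm{sech}^2\left(\frac1{2\omega}\int|V|\,dr_*\right)$ [15]. Hence every black hole covered by (A) obeys
$$\Gamma_\ell(\omega)\ge\mathrm{sech}^2\frac{2\pi T_H\,\ell(\ell+1)}\omega\tag{26}$$
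for all $\ell$ and $\omega$. This extends the Schwarzschild bound of Boonserm and Visser [16] to every coupling function.

At high frequencies the gray-body factors reproduce the geometric capture cross-section [17]:
$$\sum_\ell(2\ell+1)\Gamma_\ell\simeq\omega^2/\Omega^2,\tag{27}$$
where $\Omega=\Omega_c$ for test fields and $\Omega=\Omega_{ax}$ for axial waves.

## VII. HAWKING RADIATION

In Planck units, the energy emission rate of one bosonic polarization is
$$P=\int_0^\infty\sum_\ell(2\ell+1)\Gamma_\ell(\omega)\,\frac\omega{e^{\omega/T_H}-1}\frac{d\omega}{2\pi}.\tag{28}$$
Consider a hairy black hole with $\mathcal V=0$. Put $\tau=8\pi MT_H>1$, and let the subscript $S$ refer to the Schwarzschild black hole of the same mass. Then (23) reads $\Omega<\tau\Omega_S$.

*High frequencies.* By (27), the ratio of the exact spectra behaves as $(\Omega_S/\Omega)^2e^{(\tau-1)\omega/T_H}$. It grows without bound as $\omega\to\infty$.

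*Geometric optics.* Using (27) at all frequencies gives $P=\pi^3T_H^4/30\Omega^2$. In this approximation, for massless test fields and for axial gravitons,
$$\frac P{P_S}=\tau^4\frac{\Omega_S^2}{\Omega^2}>\tau^2>1.\tag{29}$$
In the EdGB theory, (20) strengthens this to
$$\frac P{P_S}>\exp\frac{73D^2}{240M^2}.\tag{30}$$
For example, $D/M=0.57$ guarantees an increase of more than 5% in temperature and more than 10% in this rate.

Equation (29) also implies
$$\ln\frac P{P_S}>2\left|\ln\frac\Omega{\Omega_S}\right|.\tag{31}$$
For $\Omega\ge\Omega_S$ this follows from $\tau>\Omega/\Omega_S$, and for $\Omega<\Omega_S$ from $\tau>1$. The greater sensitivity of Hawking radiation observed in [3] thus has a counterpart for every coupling function.

*Exact gray-body factors.* Inserting (26) into (28) and counting both polarizations, we find that the photon emission rate satisfies
$$P_{\rm ph}\ge c_0T_H^2\ge\frac{c_0}{(8\pi M)^2},\qquad c_0=\frac1\pi\sum_{\ell\ge1}(2\ell+1)\int_0^\infty\frac{x\,\mathrm{sech}^2\left[2\pi\ell(\ell+1)/x\right]}{e^x-1}\,dx.\tag{32}$$
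The positive number $c_0$ does not depend on the theory. Quasi-static evaporation along any branch of these solutions, starting from mass $M$, therefore lasts at most $64\pi^2M^3/3c_0$. No choice of $f$ can produce an arbitrarily long-lived black hole of given mass within this class.

## VIII. CONCLUSIONS

For static, spherically symmetric and asymptotically flat black holes of the theory (1), we have shown the following without expanding in the coupling.

- Scalar hair raises the temperature at fixed mass for every coupling function. This remains true with a non-negative potential if $g_{rr}>1$.
- For increasing convex couplings, including the dilaton, the increase is at least $\exp(73D^2/480M^2)$, with an optimal constant.
- Without a potential, the eikonal frequencies of test fields and axial waves lie below those of the Schwarzschild black hole of the same temperature. The geometric-optics emission rate is therefore always enhanced, and the exact photon rate has a universal lower bound proportional to $M^{-2}$.
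- Axial modes of every EdGB black hole violate the null geodesic correspondence, as anticipated in [3].

Our comparisons are made at equal mass or equal temperature, so they do not test the figure of 54%, which refers to equal horizon radius. The constant in (32) is not sharp, and we have not proved that the total emission rate with exact gray-body factors exceeds $P_S$. That question remains open, as do the polar sector and rotating black holes.

## APPENDIX: THE RADIAL EQUATIONS

Write the metric as $-N^2dt^2+b^2d\rho^2+r^2d\sigma^2$. Up to a total derivative, (1) reduces to
$$L=Nb+\frac{N\dot r^2+2r\dot r\dot N}b+8\dot f\dot N\left(\frac1b-\frac{\dot r^2}{b^3}\right)-Nr^2\left(\frac{\dot\phi^2}{4b}+b\mathcal V\right).$$
We vary and then set $b=1$. Variation of $b$ gives (4). Variation of $\phi$ gives (15) when $\mathcal V=0$. Variations of $N$ and $r$ give
$$\frac d{d\rho}(2ra)=1+y^2-S-W,\qquad c'=yw-wc-S-W,\tag{33}$$
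where $c=a+n=y+w\mathcal H=w+y\mathcal G$.

Expanding the first equation with $2ra=2ry+8\dot f\varepsilon$ gives (5). Writing its left-hand side as $2a'+2ay$ gives (6).

Equation (4) is equivalent to
$$2(yn-w\delta)=E+S-W.\tag{34}$$
From (33), (6) and $U'=U(w-y)$ we have
$$q'/U=w\delta-yn-\tfrac12(E+S+W),$$
and (34) turns this into (7). Substituting (34) into $2an=2yn-2\delta n$ gives (8). Equations (7) and (34) also give $(Nrn)'=(r^2q)'=Nr(zw\varepsilon-W)$.

For $\mathcal V=0$, eliminating $S$ by means of (4) and (8), we obtain
$$c'=1-c^2+zw(\varepsilon+yw\mathcal H),\qquad2a'=m-\Delta-z^2\varepsilon yw.$$
Since $\Delta=2ac-a^2-1$, we have $\Delta'=2na'+2ac'$. The identity $n(m-\Delta)+2a(1-c^2)=-2c\Delta$ then yields (22).
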